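\documentclass[10pt, conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}

\begin{document}

\title{Cascade Multiterminal Source Coding\\ by the Union Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the inner bound of Cuff, Su, and El Gamal for cascade multiterminal source coding. In this problem an observer of $X$ sends a message to an observer of $Y$, who sends a message to a decoder, and the decoder's output must meet a distortion constraint involving both sources.

Every auxiliary sequence receives an independent uniform label, and an encoder takes a sequence whose label is at most $K$ times its conditional probability. No outcome is then more than $K^3$ times as likely as under the target distribution. Because $K$ is a constant, the law of large numbers carries over to the code. This one inequality does the work of the Markov lemma or the Poisson matching lemma, and the two rate constraints come from the expected sizes of two lists.
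\end{abstract}

\section{Introduction}
\label{section introduction}

When data are gathered along a path, each node must merge what it observes with a compressed account of what was observed upstream. The achievability proofs for such networks are harder than their rate expressions suggest. Descriptions are chosen at different nodes, each from partial information, and one must show that together they behave like a sample from a single joint distribution.

The {\em cascade multiterminal source coding} network of Cuff, Su, and El Gamal \cite{CSE} is a small network with this difficulty. Encoder 1 observes $X^n$ and talks only to Encoder 2. Encoder 2 observes $Y^n$ and talks only to the decoder, which has no observation of its own. The main result of \cite{CSE} is an inner bound with two descriptions of $X$. One of them, $U$, is passed on to the decoder. The other, $V$, is compressed again together with $Y$. For example, when the decoder wants $X+Y$, the first description carries $X$ separately, while the second lets Encoder 2 add before it quantizes.

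The argument outlined in \cite{CSE} uses superposition codebooks, joint typicality, Wyner-Ziv binning \cite{WZ}, and the Markov lemma \cite{Berger}, and it leaves out the error analysis. Cuff, Permuter, and Cover \cite{CPC} develop a strong Markov lemma for coordination problems of this kind. Lee and Chung \cite{LC} recover the bound from a typicality theorem for general acyclic networks. In related problems the Markov lemma has been avoided with stochastic encoders, analyzed by Jensen's inequality \cite{YAG} or by soft covering \cite{SCP}.

The closest work, and the simplest earlier approach that we know of, uses the Poisson functional representation of Li and El Gamal \cite{LEG} and the Poisson matching lemma of Li and Anantharam \cite{LA}. Liu and Li \cite{LL} add a refinement lemma, prove a one-shot theorem for acyclic networks, and apply it to this cascade. In that approach an encoder samples its description exactly, as the winner of a race among exponential variables. The matching lemma then controls the winner's rank in a receiver's race, conditional on its having won the first.

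Our proof borrows several ideas. Attaching one random number to each sequence, and letting different nodes compare it with different distributions, comes from \cite{LEG,LA,LL}. Letting a receiver list the random points under a multiple of its own distribution, and identifying one of them by a hash, is the device of Braverman and Rao \cite{BR}. Random binning is due to Cover \cite{Cover}. Comparing two distributions up to a factor is familiar from resolvability \cite{LCV} and from strong converses \cite{TW}.

In this paper we observe that the descriptions need not be sampled from the target distribution, even approximately. It suffices to bound their distribution from above by a constant times the target. A threshold test gives such a bound at once, since a sequence cannot be selected unless its own label passes the test. We therefore never have to compute the law of a selected sequence, or the law of its competitors given that it was selected. The proof of the inner bound, in Section \ref{section inner bound}, cites no coding theorem or lemma. Section \ref{section outer bound} writes out the outer bound for completeness, and Section \ref{section special cases} treats Gaussian sources, exact computation, and coordination.

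\section{Problem Specifics}
\label{section problem specifics}

The pairs $(X_i,Y_i)$ are i.i.d.\ with probability mass function $p_0(x,y)$. Alphabets are finite or countably infinite unless stated otherwise. Bold letters denote sequences of length $n$, and logarithms are in base 2.

\subsection{Objective}

Let $M_1=\lfloor 2^{nR_1}\rfloor$ and $M_2=\lfloor 2^{nR_2}\rfloor$. A code consists of three deterministic maps. Encoder 1 maps $\bX$ to $I\in\{1,\dots,M_1\}$. Encoder 2 maps $(I,\bY)$ to $J\in\{1,\dots,M_2\}$. The decoder maps $J$ to a sequence $Z^n\in{\cal Z}^n$. For a real-valued distortion function $d$ and a level $D$, the probability of error is
\[
P_e=\Pr\Big(\frac1n\sum_{i=1}^n d(X_i,Y_i,Z_i)>D\Big).
\]

\subsection{Rate-Distortion Region}

We call $(R_1,R_2,D)$ achievable if for each $\epsilon>0$ some code, of some length $n$, has $P_e<\epsilon$. The closure of the set of achievable triples is denoted by ${\cal R}$.

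\section{General Inner Bound}
\label{section inner bound}

Let ${\cal R}_{in}$ consist of the triples $(R_1,R_2,D)$ for which some distribution
\begin{equation}
\label{factorization}
p(x,y,u,v,z)=p_0(x,y)\,p(u,v|x)\,p(z|y,u,v)
\end{equation}
satisfies
\begin{align*}
D&>E\,d(X,Y,Z),\\
R_1&>I(X;U,V|Y),\\
R_2&>I(X;U)+I(Y,V;Z|U).
\end{align*}

In the proof, the three sequences $\bU,\bV,\bZ$ are selected first, with no regard to rates. We then find a short list for each receiver that contains the pair it needs. Encoder 2 needs $(\bU,\bV)$ and the decoder needs $(\bU,\bZ)$. Encoder 1 does not know the first list, which depends on $\bY$, so it sends a bin number. The second list is known to everyone, so Encoder 2 sends a position in it.

\begin{theorem}[Inner bound \cite{CSE}]
\label{theorem inner}
All triples in ${\cal R}_{in}$ are achievable. In particular, ${\cal R}\supset{\cal R}_{in}$.
\end{theorem}

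\begin{proof}
Fix a triple in ${\cal R}_{in}$ and its distribution $p$. On sequences, $p$ denotes the i.i.d.\ extension; conditional distributions given null events are chosen arbitrarily. By the chain rule we can pick
\begin{align*}
a_1&>I(X;U|Y), & a_2&>I(X;V|Y,U),\\
b_1&>I(X;U), & b_2&>I(Y,V;Z|U),
\end{align*}
with $a_1+a_2<R_1$ and $b_1+b_2<R_2$. Fix a constant $K>0$.

{\em Selection.}
Give every sequence in ${\cal U}^n$, ${\cal V}^n$, and ${\cal Z}^n$ a label $T$, treating the three sets as disjoint. The labels are uniform on $(0,1)$, independent of each other and of the sources. For $t\geq0$,
\begin{equation}
\label{two facts}
\Pr(T\leq t)\leq t,\qquad \Pr(T>t)\leq e^{-t}.
\end{equation}
Enumerate each set in a fixed order, and perform three searches in turn:
\begin{align*}
\bU&=\text{the first $\bu$ with } T_\bu\leq K\,p(\bu|\bX),\\
\bV&=\text{the first $\bv$ with } T_\bv\leq K\,p(\bv|\bX,\bU),\\
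\bZ&=\text{the first $\bz$ with } T_\bz\leq K\,p(\bz|\bY,\bU,\bV).
\end{align*}
Each search tests a fresh family of labels against $Kq$, where the probability mass function $q$ is determined by the sources and the earlier searches. So it finds nothing with probability at most $\prod_w e^{-Kq(w)}=e^{-K}$. In that case the remaining sequences are left undefined.

A particular outcome $(\bx,\by,\bu,\bv,\bz)$ can occur only if the sources equal $(\bx,\by)$ and the three labels $T_\bu,T_\bv,T_\bz$ lie below their thresholds. These four events are independent. Hence, by (\ref{two facts}) and (\ref{factorization}),
\begin{align}
&\Pr\big((\bX,\bY,\bU,\bV,\bZ)=(\bx,\by,\bu,\bv,\bz)\big)\nonumber\\
&\quad\leq p(\bx,\by)\cdot Kp(\bu|\bx)\cdot Kp(\bv|\bx,\bu)\cdot Kp(\bz|\by,\bu,\bv)\nonumber\\
&\quad=K^3\,p(\bx,\by,\bu,\bv,\bz).\label{domination}
\end{align}

{\em Lists.}
Let $G$ be the set of outcomes that satisfy $\frac1n\sum_i d(x_i,y_i,z_i)\leq D$ and
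\begin{equation}
\label{good}
\begin{aligned}
p(\bu|\bx)&\leq 2^{na_1}p(\bu|\by),\\
p(\bv|\bx,\bu)&\leq 2^{na_2}p(\bv|\by,\bu),\\
p(\bu|\bx)&\leq 2^{nb_1}p(\bu),\\
p(\bz|\by,\bu,\bv)&\leq 2^{nb_2}p(\bz|\bu).
\end{aligned}
\end{equation}
Under $p$, the log-ratio of the two probabilities in each line is a sum of $n$ i.i.d.\ terms. Since $p(u|x)=p(u|x,y)$ and $p(v|x,u)=p(v|x,y,u)$, the means of these terms are $I(X;U|Y)$, $I(X;V|Y,U)$, $I(X;U)$, and $I(Y,V;Z|U)$, respectively. The weak law of large numbers, applied to these four sums and to the distortion, gives $p(G^c)\to0$ as $n\to\infty$.

Define the lists
\begin{align*}
A(\by)=\{(\bu,\bv):\;&T_\bu\leq K2^{na_1}p(\bu|\by),\\
&T_\bv\leq K2^{na_2}p(\bv|\by,\bu)\},\\
B=\{(\bu,\bz):\;&T_\bu\leq K2^{nb_1}p(\bu),\\
&T_\bz\leq K2^{nb_2}p(\bz|\bu)\}.
\end{align*}
If the outcome lies in $G$, then by (\ref{good}) these thresholds are at least as large as those that the selected labels have already passed. Thus
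\begin{equation}
\label{membership}
(\bU,\bV)\in A(\bY)\quad\text{and}\quad(\bU,\bZ)\in B.
\end{equation}
By (\ref{two facts}), a fixed pair $(\bu,\bv)$ belongs to $A(\by)$ with probability at most $K^22^{n(a_1+a_2)}p(\bu,\bv|\by)$. A fixed pair $(\bu,\bz)$ belongs to $B$ with probability at most $K^22^{n(b_1+b_2)}p(\bu,\bz)$. Summing over pairs, and recalling that $\bY$ is independent of the labels, we get
\begin{equation}
\label{sizes}
\begin{aligned}
E|A(\bY)|&\leq K^22^{n(a_1+a_2)},\\
E|B|&\leq K^22^{n(b_1+b_2)}.
\end{aligned}
\end{equation}

{\em Code.}
Give each pair $(\bu,\bv)$ a bin number, uniform on $\{1,\dots,M_1\}$ and independent of everything else. Encoder 1 performs the first two searches and sends the bin number of $(\bU,\bV)$. Encoder 2 looks for a unique pair in $A(\bY)$ with this bin number and performs the third search with that pair. It then sends the position in $B$, in a fixed order, of the resulting $(\bu,\bz)$. The decoder outputs the second component of that member of $B$. A node that cannot carry out its instructions produces a fixed default value.

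{\em Errors.}
By (\ref{membership}), the decoder outputs $\bZ$ and meets the distortion constraint unless one of four events occurs.
\begin{enumerate}
\item A search finds nothing. This has probability at most $3e^{-K}$.
\item The searches succeed, with an outcome outside $G$. By (\ref{domination}), this has probability at most $K^3p(G^c)$.
\item Another pair in $A(\bY)$ has the same bin number as $(\bU,\bV)$. The sources and labels determine both $(\bU,\bV)$ and $A(\bY)$, and the bins are independent of them. So this has probability at most $E|A(\bY)|/M_1$.
\item The list $B$ has more than $M_2$ members. By Markov's inequality, this has probability at most $E|B|/M_2$.
\end{enumerate}
By the union bound and (\ref{sizes}), the average of $P_e$ over labels and bins is at most
\begin{equation}
\label{total}
3e^{-K}+K^3p(G^c)+K^2\Big(\frac{2^{n(a_1+a_2)}}{M_1}+\frac{2^{n(b_1+b_2)}}{M_2}\Big).
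\end{equation}
Given $\epsilon>0$, choose $K$ with $3e^{-K}<\epsilon/2$. With $K$ fixed, the other terms tend to zero, so (\ref{total}) is less than $\epsilon$ for all large $n$. Some realization of the labels and bins then gives a deterministic code with $P_e<\epsilon$.
\end{proof}

The price of this short argument is the factor $K^3$. It is harmless for the rate region, but we do not claim that (\ref{total}) is as sharp at finite block lengths as the bounds obtained by Poisson matching \cite{LA,LL}.

\section{General Outer Bound}
\label{section outer bound}

Let ${\cal R}_{out}$ consist of the triples for which some distribution $p_0(x,y)p(u|x)p(z|y,u)$ satisfies $D\geq E\,d(X,Y,Z)$, $R_1\geq I(X;U|Y)$, and $R_2\geq I(X,Y;Z)$. The argument below is the standard one indicated in \cite{CSE}, and nothing in it is new.

\begin{theorem}[Outer bound \cite{CSE}]
For finite ${\cal X}$, ${\cal Y}$, and ${\cal Z}$, we have ${\cal R}\subset{\cal R}_{out}$.
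\end{theorem}

\begin{proof}
Take a code with $P_e<\epsilon$ and put $U_i=(I,Y^{i-1},Y_{i+1}^n)$. Then $U_i-X_i-Y_i$ is a Markov chain and $Z_i$ is a function of $(Y_i,U_i)$. Because the source pairs are independent,
\begin{align*}
nR_1&\geq I(X^n;I|Y^n)\geq\textstyle\sum_i I(X_i;U_i|Y_i),\\
nR_2&\geq I(X^n,Y^n;Z^n)\geq\textstyle\sum_i I(X_i,Y_i;Z_i).
\end{align*}
Let $Q$ be an independent uniform time index, and set $(X,Y,Z)=(X_Q,Y_Q,Z_Q)$ and $U=(U_Q,Q)$. Since $Q$ is independent of $(X,Y)$, this choice shows that $(R_1,R_2,D+\epsilon|D-\max d|)\in{\cal R}_{out}$.

It remains to check that ${\cal R}_{out}$ is closed. The law $p(x,y,z)$ and the entropy $H(X|Y,U)$ are averages over $u$ of functions of the pair $p(x|u)$, $p(z|y,u)$. By Carath\'eodory's theorem, a mixture of at most $|{\cal X}||{\cal Y}||{\cal Z}|+1$ of these pairs has the same averages. With ${\cal U}$ of this size the admissible distributions form a compact set, on which the three bounds are continuous.
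\end{proof}

\section{Special Cases}
\label{section special cases}

\subsection{Jointly Gaussian Sources}

The inner bound is applied in \cite{CSE} to the sum of two Gaussian sources. Our proof extends to this case without quantization. Suppose that (\ref{factorization}) is a joint density, for instance a nondegenerate Gaussian one. An absent auxiliary variable is given a one-point alphabet with counting measure.

Only the labels change. In each of ${\cal U}^n$, ${\cal V}^n$, and ${\cal Z}^n$, independently, draw i.i.d.\ candidates $W_1,W_2,\dots$ from a strictly positive density $g$. Give the $m$th candidate the label $T_m=m\,g(W_m)$. For measurable $f,\phi\geq0$,
\begin{align}
&E\sum_m \mathbf{1}\{T_m\leq f(W_m)\}\,\phi(W_m)\nonumber\\
&\qquad=\int\lfloor f/g\rfloor\,\phi\,g\;\leq\;\int f\phi.\label{density}
\end{align}
For $\phi=1$ and $f=Kq$, with $q$ a density, the middle expression is at least $K-1$. The candidates are independent, so a search fails with probability at most $e^{1-K}$.

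Now run the searches, lists, and bins over the indices of candidates. Apply (\ref{density}) to the families for $\bz$, $\bv$, and $\bu$ in turn. It shows that the expected number of candidate triples that pass all three tests, and form with the sources an outcome outside $G$, is at most $K^3p(G^c)$. Two applications give each bound in (\ref{sizes}). The rest of the proof is unchanged, so (\ref{total}) holds with $3e^{1-K}$ as its first term.

\subsection{Computing a Function}

The proof uses only one property of the distortion condition in $G$: its probability under $p$ tends to one. Suppose that $Z=f(X,Y)$ almost surely under $p$. We may then require instead that $z_i=f(x_i,y_i)$ for every $i$. At the rates of Theorem \ref{theorem inner}, the decoder recovers the whole block of function values with probability tending to one.

\subsection{Coordination}

For finite alphabets and any $\delta>0$, we may likewise require that the joint type of $(\bx,\by,\bz)$ be within $\delta$ of $p(x,y,z)$ in total variation. The same rates therefore achieve empirical coordination in the sense of \cite{CPC}.

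\end{document}
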